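\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CPLS}{\textup{CPLS}}
\newcommand{\CPLSF}{\textup{CPLSF}}
\newcommand{\bigoh}{\mathcal{O}}

\title{Clustered Planarity with Linear Saturators:\\ Subexponential Time, but No Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Clustered Planarity with Linear Saturators}, the vertices of an $n$-vertex planar graph are partitioned into independent sets, and each set has to be connected by a path without destroying planarity. The best known algorithms take $2^{\bigoh(n)}$ time; subexponential time was known only for connected graphs with a fixed embedding. We solve the problem on all graphs, with a variable or a fixed embedding, in time
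\[ 2^{\,n/2^{\Omega(\sqrt{\log n})}}. \]
We also give a matching reduction, which turns a 3-CNF formula with $m$ clauses into an instance with $m\cdot 2^{\bigoh(\sqrt{\log m})}$ vertices. Hence our running time is optimal up to the constant in the $\Omega$, unless 3-SAT has an algorithm with a running time of the same form. In particular, under the Satisfiability Hypothesis this planar problem cannot be solved in time $2^{\bigoh(n^{1-\varepsilon})}$ for any $\varepsilon>0$.
\end{abstract}

\section{Introduction}

A \emph{clustered graph} is a graph $G$ together with a partition $\mathcal V$ of its vertices into \emph{clusters}. The classical question about such graphs is whether they have a planar drawing in which the clusters occupy disjoint discs whose boundaries are crossed at most once by each edge. When the clusters are independent sets, this amounts to connecting each cluster by a tree while keeping the graph planar. It can be decided in polynomial time~\cite{FT,BFR}.

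Angelini et al.~\cite{ADD} asked for a \emph{path} in place of each tree. The resulting problem, \textsc{Clustered Planarity with Linear Saturators} (\CPLS), is NP-complete. It is equivalent to \textsc{Clique Planarity}, in which cliques are represented by overlapping translates of a rectangle. We write \CPLSF{} for the version in which an embedding of $G$ is prescribed.

Da Lozzo, Ganian, Gupta, Mohar, Ordyniak and Zehavi~\cite{DGG} solved \CPLS{} and \CPLSF{} in time $2^{\bigoh(n)}$, and \CPLSF{} on connected graphs in time $2^{\bigoh(\sqrt n\log n)}$. To our knowledge, these bounds have not been improved. A solution is a planar graph and so has separators of size $\bigoh(\sqrt n)$. It is therefore natural to expect the second bound to hold in general.

\paragraph{Our Contribution.}
We show that subexponential time is always possible, but that the exponent lies far above $\sqrt n$ unless 3-SAT is much easier than is currently known.

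\smallskip\noindent\textbf{(1)} In Section~\ref{sec:algo} we solve \CPLS{} and \CPLSF{} deterministically in time $2^{n/2^{\Omega(\sqrt{\log n})}}$, with no assumption on $G$ or on the clusters (Theorem~\ref{thm:algo}). The saving in the exponent exceeds every power of $\log n$. The bound carries over to \textsc{Clique Planarity}. For \CPLS, it also holds with the vertex cover number in place of $n$, up to a polynomial factor.

\smallskip\noindent\textbf{(2)} In Section~\ref{sec:lower} we reduce 3-SAT with $m$ clauses to both problems, using $m\cdot2^{\bigoh(\sqrt{\log m})}$ vertices (Theorem~\ref{thm:lower}). Thus the saving $2^{\Theta(\sqrt{\log n})}$ is exactly what the problems offer over 3-SAT, up to the constant in the $\Theta$. Under the Satisfiability Hypothesis, connectivity cannot be dropped from the $2^{\bigoh(\sqrt n\log n)}$ bound of~\cite{DGG}.

\smallskip
Both results concern one quantity: the number of essentially different ways in which disjoint curves can cross the cluster paths, if each curve has at most $\ell$ crossings. Its dependence on $\ell$ is $\ell^{\Theta(\log\ell)}$. The upper bound gives the algorithm and the lower bound gives the reduction.

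\paragraph{Further Related Work.}
Recent preprints by OpenAI and Anthropic refute the Exponential Time Hypothesis. The bound reported for 3-SAT with $m$ clauses is $2^{\bigoh(m/\sqrt{\log m})}$; see the statement in~\cite{FS}. We do not use these algorithms, and even a linear reduction to 3-SAT would give a much weaker bound than Theorem~\ref{thm:algo}. They leave intact the Satisfiability Hypothesis of Stearns and Hunt~\cite{SH}; see~\cite{MIT}.

Guessing a separator of the unknown solution is the approach of~\cite{DGG}. Bodlaender, Nederlof and van der Zanden~\cite{BNZ} obtained $2^{\bigoh(n/\log n)}$ algorithms for planar embedding problems by sorting the small components left by a separator into few types. We follow that idea with a different notion of type. Lemma~\ref{lem:reroute} extends to many paths a rerouting argument that Ganian et al.~\cite{GMO} use for one Hamiltonian cycle; the simplification it achieves resembles the typical sequences of~\cite{BK}. Lemma~\ref{lem:count} is a version of a classical count for simple curves on surfaces, cf.~\cite{BS}. The iterated folding in Section~\ref{sec:box} is in the spirit of the families of disjoint tree-like continua of Ingram~\cite{Ing} and Hoehn~\cite{Hoe}.

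\section{Preliminaries}

Logarithms are binary. All drawings are on the sphere and piecewise linear.

\paragraph{Planar Graphs and Embeddings.}
As in the definition in~\cite{DGG}, an \emph{embedding} specifies the cyclic order of the edges at each vertex. It does not specify how different components are nested. A planar multigraph with $m$ vertices and edges has $2^{\bigoh(m\log m)}$ drawings up to orientation-preserving homeomorphism, and they can be listed within that time. We use this whenever we say \emph{brute force}.

\begin{proposition}[\cite{LT}]\label{prop:sep}
For $1\le t\le n$, every $n$-vertex planar graph has a set of $\bigoh(n/\sqrt t)$ vertices whose removal leaves components with at most $t$ vertices each.
\end{proposition}

\paragraph{Clustered Planarity with Linear Saturators.}
An instance $(G,\mathcal V)$ consists of a simple planar graph $G$ with $n$ vertices and a partition of $V(G)$ into independent sets. A \emph{solution} is a planar drawing of $G$ together with a path on the vertex set of each cluster. In \CPLSF{} the drawing of $G$ must have the prescribed embedding. We often view a cluster path as a simple arc passing through the vertices of its cluster.

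\paragraph{Satisfiability.}
The \emph{Satisfiability Hypothesis}~\cite{SH} states that, for every $\varepsilon>0$, satisfiability of CNF formulas of length $L$ cannot be decided in time $\bigoh(2^{L^{1-\varepsilon}})$. It implies the same for 3-CNF formulas with $L$ clauses.

\section{A Subexponential Algorithm for \CPLS{} and \CPLSF}\label{sec:algo}

\begin{theorem}\label{thm:algo}
There is a constant $c>0$ such that \CPLS{} and \CPLSF{} can be solved deterministically in time $\bigoh\bigl(2^{\,n/2^{c\sqrt{\log n}}}\bigr)$.
\end{theorem}

\paragraph{Proof Ideas.}
We guess a graph on $\bigoh(n^{2/3})$ vertices that cuts a solution into faces with at most $n^{2/3}$ vertices each. If we knew which vertex lies in which face, brute force would finish the job. The rest of $G$ falls into connected pieces. We can afford to guess the faces of all pieces of size more than $s$, but there may be linearly many smaller ones.

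We surround each small piece by curves, and reroute the cluster paths until these curves contain no unnecessary zigzags. After that, almost every small piece lies in a band that the paths cross in parallel, and there are only $n^{2/3}s^{\bigoh(\log s)}$ different bands. A band can be duplicated, so it can hold any number of pieces. It is therefore enough to guess which bands exist in which faces. This is affordable for $s=2^{\Theta(\sqrt{\log n})}$.

\subsection{Disjoint Short Curves}

In this subsection, $Z$ is a connected plane multigraph with $a\ge1$ edges, which we call \emph{lines}. Moreover, $\Gamma$ is a finite family of pairwise disjoint simple closed curves that avoid $V(Z)$. Each curve crosses the lines transversally and at most $\ell$ times in total, where $\ell\ge2$.

A \emph{letter} $x$ is a line together with a direction of crossing it, and $x^{-1}$ is the opposite direction. A word is \emph{reduced} if it has no factor $xx^{-1}$. A \emph{strand} is a subarc of a curve, traversed in either direction, that begins and ends with a crossing. A strand spells a word, and a curve spells a cyclic word. Left and right on a line are as seen by someone crossing it in the direction under discussion.

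Since $Z$ is connected, its faces are polygons. The universal cover of the sphere minus $V(Z)$ consists of copies of these polygons, glued along lifted lines in the pattern of a tree. A strand with a reduced word lifts to an arc that follows a path in this tree. The lifted curves are simple and pairwise disjoint, so the Jordan curve theorem gives the following.

\begin{observation}\label{obs:trap}
Let $u$ be a nonempty reduced word.
\begin{enumerate}
\item[(a)] Strands that spell $u$ have the same left-to-right order at all their crossings. If a strand starts between two of them, with the first letter of $u$, and spells a reduced word of length $|u|$, then it spells $u$.
\item[(b)] Suppose that a strand spells $uu^{-1}$. If another strand starts between its two ends, with the first letter of $u$, and spells a reduced word, then that word is a prefix of $u$.
\end{enumerate}
\end{observation}

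\begin{lemma}\label{lem:count}
The strands spell at most $8a\ell^2$ different nonempty reduced words.
\end{lemma}

\begin{proof}
Let $N_j$ be the number of such words of length $j$, so $N_1\le 2a$. Fix a side $z$ of a polygon, and consider the words $u$ of length $j$ whose last letter enters the polygon through $z$. Let $I_u$ be the smallest interval of $z$ that contains the last crossings of all strands spelling $u$. By Observation~\ref{obs:trap}(a), applied backwards, these intervals are pairwise disjoint.

The curves cross the polygon in disjoint chords. Suppose that chords join $z$ to $d_z$ other sides. As we move along $z$, these sides are reached in monotone order. Hence the number of reduced one-letter extensions of the words $u$ exceeds the number of these words by at most $d_z$. The pairs of distinct sides joined by a chord form a simple outerplanar graph on the $2a$ sides, so $\sum_z d_z\le 8a$. Thus $N_{j+1}\le N_j+8a$, and $\sum_{j\le\ell}N_j\le 8a\ell^2$.
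\end{proof}

\begin{definition}[Turns and Zigzags]
A \emph{turn} is a pair of consecutive crossings of a curve that spells $xx^{-1}$. Its \emph{base} is the segment of the line between the two crossings. The turns cut a curve into strands with reduced words, called \emph{runs}; we identify a run with its word. A curve is \emph{folded} if it spells $ww^{-1}$ for a reduced, possibly empty, word $w$. A curve that is not folded has a \emph{zigzag} if it has a run $w^{-1}$ such that the preceding run ends with $w$ and the following run begins with $w$.
\end{definition}

\begin{lemma}\label{lem:reroute}
If $\gamma\in\Gamma$ has a zigzag, then the lines can be redrawn inside an arbitrarily thin annulus around $\gamma$ so that they cross $\gamma$ fewer times. The lines remain internally disjoint simple arcs, and each keeps its ends and all its points outside the annulus.
\end{lemma}

\begin{proof}
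Write $w=x_1\cdots x_m$. Let $p_j$, $q_j$ and $r_j$ be the crossings that correspond to $x_j$ in the preceding copy of $w$, in the run $w^{-1}$, and in the following copy of $w$. They are three points of one line, and they are distinct because $\gamma$ is not folded. Put $T_j=\{p_j,q_j,r_j\}$. We first claim:
\begin{equation}\label{eq:base}
\text{for } j<j', \text{ no point of } T_{j'} \text{ lies strictly between } q_j \text{ and } r_j .
\end{equation}
Suppose that $v\in T_{j'}$ does. If $x_{j'}=x_j$, then a strand from $v$ spells $x_{j'}^{-1}\cdots x_1^{-1}$, while the strand from $q_j$ to $r_j$ spells $x_j^{-1}\cdots x_1^{-1}x_1\cdots x_j$. This contradicts Observation~\ref{obs:trap}(b). If $x_{j'}=x_j^{-1}$, then strands from $q_j$ and $r_j$ spell $u=x_j\cdots x_{j'}$, and a strand from $v$ spells $u^{-1}$. Observation~\ref{obs:trap}(a) gives $u=u^{-1}$, which is impossible for a nonempty reduced word. This proves \eqref{eq:base}.

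Close each line into a circle by an imaginary edge. When considering $T_j$, orient its circle from left to right with respect to $x_j$. By Observation~\ref{obs:trap}(a), the cyclic order of $T_j$ does not depend on $j$. By mirror symmetry we may assume that it is $(p_j,q_j,r_j)$.

Erase the lines inside the annulus. Each crossing $v$ leaves two loose ends, $v^L$ and $v^R$, on the left and on the right of $\gamma$. For all $j$, join $p_j^L$ to $q_j^L$ and $q_j^R$ to $r_j^R$, using nested arcs that avoid $\gamma$.

\smallskip\noindent\textbf{The two copies of $w$ are disjoint.}
Join $r_j^L$ to $p_j^R$ for all $j$, and join $v^L$ to $v^R$ for all crossings $v$ outside the triples. These ends have the same cyclic order on both sides, so we can use disjoint arcs that cross $\gamma$ once each. This saves $2m$ crossings.

It remains to show that no circle falls apart. Perform the reconnections at $T_1,\dots,T_m$ one at a time, ignoring planarity in between. Suppose that before step $j$ each circle is in one piece, and that the points of $T_j\cup\dots\cup T_m$ have their original cyclic orders. The triple $T_j$ cuts its circle into arcs $A$ from $p_j$ to $q_j$, $B$ from $q_j$ to $r_j$, and $C$ from $r_j$ to $p_j$. The circle enters the annulus at $p_j^L,q_j^R,r_j^L$ and leaves it at $p_j^R,q_j^L,r_j^R$. So step $j$ turns $ABC$ into the single circle $CBA$, and each arc keeps its direction. By \eqref{eq:base}, one of the three arcs contains no point of a later triple. The cyclic order of the later points is therefore unchanged, which completes the induction.

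\smallskip\noindent\textbf{The two copies of $w$ overlap.}
Then $\gamma$ has just two runs. The longer one has crossings $s_1,\dots,s_{m+e}$ with $1\le e<m$, where $r_j=s_j$ and $p_j=s_{j+e}$. The remaining loose ends are $s_1^L,\dots,s_e^L$ and $s_{m+1}^R,\dots,s_{m+e}^R$. Join those whose indices agree modulo $e$. This is a cyclic shift, so it can again be drawn with disjoint arcs that cross $\gamma$ once each.

To check connectivity, split each point $p_j=r_{j+e}$ into two consecutive points of its line, with $p_j$ on the left. Then $p_j^R$ is linked to $r_{j+e}^L$ by a short piece of the line, and the joins $r_j^Lp_j^R$ of the first case concatenate to exactly the joins just made. The splitting changes neither the cyclic order of a triple nor \eqref{eq:base}, because $q_j$ and $r_j$ coincide with no point of a later triple. So the argument of the first case applies.
\end{proof}

Subdividing a line creates no turn, and it destroys every turn whose base contains the new vertex.

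\begin{lemma}\label{lem:halve}
If no curve has a zigzag, then $Z$ has a subdivision with at most $17a\ell^2$ lines in which every curve that was not folded has at most half as many turns as before.
\end{lemma}

\begin{proof}
Consider a curve that is not folded, and a turn between consecutive runs $\rho$ and $\rho'$. Call the turn \emph{flat} if $\rho^{-1}=\rho'$, \emph{rising} if $\rho^{-1}$ is a proper prefix of $\rho'$, \emph{falling} if $\rho'$ is a proper prefix of $\rho^{-1}$, and a \emph{fork} otherwise. As there is no zigzag, a falling or flat turn is never followed by a rising or flat one. In particular, at most half of the turns are flat. We destroy all the others.

Let $\tau$ be a turn that is not flat. After reversing the curve if necessary, $\tau$ is rising or a fork. A rising turn is preceded by a rising turn or a fork, and runs get longer at rising turns. So there are consecutive runs $\rho_0,\dots,\rho_{k+1}$, with $k\ge0$, such that the first turn between them is a fork, all later ones are rising, and the last one is $\tau$. Write $\rho_0^{-1}=uy'\cdots$ and $\rho_1=uy\cdots$ with letters $y\ne y'$. Let $g=uy$ if $k=0$. Otherwise let $g$ be the prefix of $\rho_{k+1}$ of length $|\rho_k|+1$.

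Lift to the universal cover. Let $L_1,\dots,L_h$ be the lifted lines crossed by this prefix $g$ of $\rho_{k+1}$, so that the base of $\tau$ lies on $L_1$. Let $S$ be the disc formed by the polygon just before $L_1$ and the polygons between $L_1$ and $L_h$. Call the two arcs of $\partial S$ that lead from the ends of $L_1$ to the corresponding ends of $L_h$ the left and right \emph{banks}.

Let $\alpha$ be the lifted arc from the crossing $y'$ on $\rho_0$ to the last crossing of $g$. We claim that $\alpha$ starts on a bank, runs through the interior of $S$, ends on $L_h$, and crosses $L_1$ only at the two points of $\tau$. For $k=0$ this is immediate. For $k\ge1$, the run $\rho_k$ crosses $L_{h-1},\dots,L_1$. Each of $\rho_1,\dots,\rho_{k-1}$, and likewise the part $u^{-1}$ of $\rho_0$, crosses only lines of the next run, and misses the last line of that run. Finally, $y'$ crosses a third side of a polygon that lies between two consecutive lines of $\rho_1$. This proves the claim.

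Classify the turns by the word $g$ and by the bank on which $\alpha$ starts. For two turns of one class, choose lifts with the same $S$. Their arcs are disjoint and join the same bank to $L_h$, so they cut off nested discs at the same corner of $S$. The larger disc meets $L_1$ exactly in the base of its turn, and this base contains the other one. So the bases in a class form a chain under inclusion, and one new vertex destroys all its turns. By Lemma~\ref{lem:count} there are at most $16a\ell^2$ classes.
\end{proof}

A \emph{band} is a rectangle $[0,1]\times[0,1]$ or an annulus $[0,1]\times S^1$ together with finitely many \emph{chords} $[0,1]\times\{p\}$, where $p$ is an interior point of the second factor.

\begin{lemma}\label{lem:curves}
Suppose that no curve has a zigzag with respect to any subdivision of $Z$. Then there is a subdivision $Z^*$ with at most $a\cdot\ell^{\bigoh(\log\ell)}$ lines such that each $\gamma\in\Gamma$ is of one of two kinds.
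\begin{itemize}
\item \emph{Boxed:} $\gamma$ bounds a disc $D_\gamma$ that contains no vertex of $Z$ and forms a band with the lines. A subarc of $\gamma$ crosses each chord of this band once and spells a reduced word of $Z^*$.
\item \emph{Essential:} $\gamma$ has crossings, but no turn with respect to $Z^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:halve} $\lfloor\log\ell\rfloor+1$ times. Suppose that $\gamma$ spells $ww^{-1}$ with $w$ reduced at some stage. Then $\gamma$ is contractible in the sphere minus the vertices of that stage, so it bounds a disc without such vertices. Its lift crosses each lifted line of $w$ twice and no other line, so the disc is a band. The word $w$ stays reduced under subdivision, and we declare $\gamma$ boxed. Every other curve has crossings and starts with at most $\ell$ turns, so it ends with none.
\end{proof}

\subsection{The Algorithm}

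\paragraph{Main Definitions and Intermediate Results.}
Given $U\subseteq V(G)$, a cluster is \emph{heavy} if it meets $U$ and \emph{light} otherwise. The \emph{pieces} are the classes of the finest partition of $V(G)\setminus U$ that keeps together adjacent vertices and vertices of the same light cluster. The \emph{size} of a piece is the number of its vertices plus the number of edges of $G$ incident with them. The sizes add up to at most $4n$.

\begin{definition}[Skeleton]\label{def:skel}
A \emph{skeleton} consists of:
\begin{enumerate}
\item a nonempty set $U\subseteq V(G)$ and a simple plane graph $\Sigma\supseteq G[U]$ with vertex set $U$;
\item for each heavy cluster, a linear order of its vertices in $U$ and, for each consecutive pair, either an edge of $\Sigma$ joining the pair or a face of $\Sigma$;
\item for \CPLSF{} only, a cyclic order of the edges of $G\cup\Sigma$ at each $u\in U$ that extends the orders in $G$ and in $\Sigma$.
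\end{enumerate}
A solution \emph{respects} the skeleton if it is drawn together with $\Sigma$, without crossings, as follows. Each heavy path has both ends in $U$ and visits $U$ in the given order. Between consecutive vertices of $U$, it uses the given edge or runs in the given face. For \CPLSF, the cyclic orders are as given.
\end{definition}

An \emph{allocation} maps each piece to a face of $\Sigma$. It is \emph{balanced} if no face receives more than $n^{2/3}$ vertices. In a solution that respects the skeleton, each piece lies in one face, and this defines an allocation. We call the allocations that arise in this way \emph{feasible}.

\begin{lemma}\label{lem:skel}
Every yes-instance has a skeleton with $|U|=\bigoh(n^{2/3})$ that has a feasible balanced allocation. For any skeleton of this size, feasibility of a given balanced allocation can be tested in time $2^{\bigoh(n^{2/3}\log n)}$.
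\end{lemma}

\begin{proof}
Extend a solution to a triangulation $T$ on the same vertices, and apply Proposition~\ref{prop:sep} with $t=n^{2/3}$. We may take the resulting set to be nonempty. Obtain $U$ by adding the ends of all cluster paths that meet this set, and put $\Sigma=T[U]$.

Two vertices in the same face of $\Sigma$ are connected in $T-U$. Indeed, follow a curve between them inside the face. Each edge that it crosses has an end outside $U$, and such ends of consecutively crossed edges are equal or adjacent. So each face contains at most $n^{2/3}$ vertices. The rest of the skeleton is read off from the solution.

To test an allocation, treat each face $F$ separately by brute force. We look for a drawing in $F$ of the allocated vertices, their edges in $G$, a path for each of their light clusters, and the portions of heavy paths assigned to $F$. These portions must cover all allocated vertices of heavy clusters. For \CPLSF, each edge must also occupy its prescribed position in the cyclic orders. Together with $\Sigma$, such a drawing has size $\bigoh(n^{2/3})$. The allocation is feasible if and only if all faces have such drawings.
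\end{proof}

Fix an integer $s\ge2$. A piece is \emph{small} if its size is at most $s$ and, in the case of \CPLSF, it has no neighbour in $U$.

We now consider bands in which each chord is labelled by a heavy cluster or by a vertex of $U$. Such a band is determined, up to orientation-preserving homeomorphism, by its linear or cyclic sequence of labels. A small piece \emph{fits} a band if its vertices, their edges in $G$, and a path for each of its light clusters have a planar drawing in the interior of the band such that:
\begin{itemize}
\item each vertex of a heavy cluster lies on a chord labelled by that cluster;
\item each edge to a vertex $u\in U$ ends at its own point of a chord labelled $u$;
\item nothing else meets a chord and, for \CPLSF, the cyclic orders are as prescribed.
\end{itemize}

\begin{lemma}\label{lem:bands}
Let $\varphi$ be a feasible allocation for a skeleton. There are a set $\mathcal X$ of small pieces and a set $\mathcal B$ of pairs $(B,F)$, where $B$ is a labelled band with at most $2s$ chords and $F$ is a face of $\Sigma$, with $|\mathcal X|+|\mathcal B|\le |U|\cdot s^{\bigoh(\log s)}$ and the following property.

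Call an allocation $\psi$ \emph{admissible} if it agrees with $\varphi$ on $\mathcal X$ and on all pieces that are not small, and every other piece $Q$ fits some $B$ with $(B,\psi(Q))\in\mathcal B$. Then $\varphi$ is admissible, and every admissible allocation is feasible.
\end{lemma}

\begin{proof}
Start from a solution that respects the skeleton and has allocation $\varphi$.

\smallskip\noindent\textbf{Defining the Lines.}
The edges of $\Sigma$ and the heavy paths divide the neighbourhoods of the vertices of $U$ into $\bigoh(|U|)$ corners. In each corner at $u$, draw a short arc from $u$, called a \emph{stub}. Move the ends of the edges of $G$ in this corner to distinct interior points of the stub. Contracting the stubs undoes this step. From now on, a piece is drawn with its edges, their ends on the stubs, and its light paths. These drawings are connected and pairwise disjoint.

Let $Z_0$ be the union of $\Sigma$, the heavy paths and the stubs. It has at most $|U|$ components. Add auxiliary edges to make the whole drawing connected, and choose a minimal set of edges of that drawing whose addition makes $Z_0$ connected. Suppress the vertices of degree two outside $U$ in the result. This gives a connected plane multigraph $Z$ with $\bigoh(|U|)$ lines. The lines outside $Z_0$ serve only for counting.

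Put the $\bigoh(|U|)$ small pieces that contain a vertex of $Z$ into $\mathcal X$. For each other small piece $Q$, let $R_Q$ be a thin closed neighbourhood of its drawing. Let $\Gamma$ consist of all boundary curves of these regions. They avoid $G$, $\Sigma$ and the light paths. Each crosses $Z$ at most $\ell=2s$ times, since $Z$ has degree at most two at each vertex of the drawing of $Q$.

\smallskip\noindent\textbf{Removing Zigzags.}
While some curve has a zigzag in some subdivision of $Z$, apply Lemma~\ref{lem:reroute} to that subdivision. The number of crossings drops, so the process ends. Each step changes only heavy paths, stubs and auxiliary edges, and does so inside one face of $\Sigma$. Each line keeps its ends and the vertices on it. For \CPLSF, the curves do not meet the stubs, so no cyclic order changes. Hence contracting the stubs still gives a solution that respects the skeleton and has allocation $\varphi$.

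Now apply Lemma~\ref{lem:curves}. It gives a subdivision $Z^*$ with $M\le|U|\cdot s^{\bigoh(\log s)}$ lines.

\smallskip\noindent\textbf{Defining the Bands.}
The \emph{track} of an essential curve $\gamma$ is $\gamma$ itself. The track of a boxed curve is the subarc given by Lemma~\ref{lem:curves}. A thin neighbourhood of the track is a band $B_\gamma$ inside a face $F_\gamma$ of $\Sigma$. Its chords are the parts of heavy paths and stubs that cross it, labelled by the corresponding cluster or vertex of $U$. Let $\mathcal B$ be the set of distinct pairs $(B_\gamma,F_\gamma)$.

If the track has a crossing, the pair is determined by its reduced word in $Z^*$ and by whether it is closed. Otherwise the pair is determined by $F_\gamma$. By Lemma~\ref{lem:count}, $|\mathcal B|=\bigoh(M\ell^2)$.

\smallskip\noindent\textbf{Verifying That $\varphi$ Is Admissible.}
Suppose that $Q$ lies in $D_\gamma$ for a boxed curve $\gamma$. The disc $D_\gamma$ avoids $\Sigma$, and as a labelled band it equals $B_\gamma$. So $Q$ fits $B_\gamma$ and $\varphi(Q)=F_\gamma$.

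For each remaining small piece $Q\notin\mathcal X$, obtain $\widehat R_Q$ from $R_Q$ by filling in the discs $D_\gamma$ of its boxed boundary curves. None of these pieces lies in such a disc, so the regions $\widehat R_Q$ are pairwise disjoint. Their boundary curves are essential. An essential curve is not contractible, so it has a vertex of $Z^*$ on each side.

At most $M+1$ of these regions contain a vertex of $Z^*$. The essential curves cut the sphere into regions whose adjacency graph is a tree with at most $M+1$ leaves. So at most $M$ regions have three or more boundary curves. Add the pieces of all regions of these two sorts to $\mathcal X$.

Every other $\widehat R_Q$ has no vertex of $Z^*$, so it is not a disc or the sphere, and hence it is an annulus. Each line segment in it joins its two boundary curves. Indeed, a segment with both ends on one curve would cut off a disc, and an innermost such segment would be the base of a turn. Thus $\widehat R_Q$ avoids $\Sigma$ and, as a labelled band, equals $B_\gamma$ for either of its boundary curves $\gamma$. Again $Q$ fits $B_\gamma$ and $\varphi(Q)=F_\gamma$.

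\smallskip\noindent\textbf{Verifying That Admissible Allocations Are Feasible.}
Let $\psi$ be admissible. Erase all small pieces outside $\mathcal X$, but keep the heavy paths and the stubs as curves. The bands $B_\gamma$ are pairwise disjoint, and they avoid $G$, $\Sigma$ and the light paths. Slice each band lengthwise into many copies of itself. Draw each erased piece $Q$ in its own copy of a band that it fits and that lies in $\psi(Q)$. Each heavy path now passes through all vertices of its cluster. Contracting the stubs gives a solution that respects the skeleton and has allocation $\psi$.
\end{proof}

\paragraph{The Algorithm and Its Correctness.}
Let $s=\lfloor2^{c_0\sqrt{\log n}}\rfloor$. Here $c_0>0$ is small enough that the factor $s^{\bigoh(\log s)}$ in Lemma~\ref{lem:bands} is at most $n^{1/4}$ for large $n$. Instances of constant size are solved by brute force. Otherwise we proceed as follows.
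\begin{enumerate}
\item Try all skeletons with $|U|=\bigoh(n^{2/3})$, as in Lemma~\ref{lem:skel}.
\item Try all sets $\mathcal X$ and $\mathcal B$ within the bounds of Lemma~\ref{lem:bands}. Try all ways to allocate the pieces in $\mathcal X$ and the pieces of size more than $s$. For \CPLSF, the face of a piece with a neighbour in $U$ is determined by item~3 of Definition~\ref{def:skel}.
\item For every other piece $Q$, find by brute force the faces $F$ such that $Q$ fits some $B$ with $(B,F)\in\mathcal B$.
\item Find one balanced allocation that extends the choices of Step~2 and uses the faces of Step~3, if there is one. To do so, process the pieces in turn and store all achievable vectors of face loads.
\item Accept if this allocation is feasible.
\end{enumerate}
The algorithm accepts only yes-instances. Conversely, a yes-instance has a skeleton with a feasible balanced allocation $\varphi$, by Lemma~\ref{lem:skel}. Consider the iteration in which Step~2 agrees with $\varphi$ and with the sets of Lemma~\ref{lem:bands}. Step~4 finds an allocation, because $\varphi$ is a candidate. The allocation that it finds is admissible and therefore feasible.

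\paragraph{Running Time Analysis.}
There are $2^{\bigoh(n^{2/3}\log n)}$ skeletons. At most $4n/s$ pieces have size more than $s$, and a pair $(B,F)$ is described by $\bigoh(s\log n)$ bits. So Step~2 makes $2^{\bigoh((n/s+n^{11/12}s)\log n)}$ choices. Step~3 takes time $2^{\bigoh(s\log s)}n^{\bigoh(1)}$. Since $\Sigma$ has $\bigoh(n^{2/3})$ faces, Step~4 takes time $2^{\bigoh(n^{2/3}\log n)}$, as does Step~5. The total is $2^{\bigoh((n/s)\log n)}$. This proves Theorem~\ref{thm:algo}, for any $c<c_0$.

\medskip
Da Lozzo et al.~\cite{DGG} reduce \CPLS{} in polynomial time to an equivalent instance with $\bigoh(k)$ vertices, where $k$ is the vertex cover number of $G$. Combining this with Theorem~\ref{thm:algo} improves their bound $2^{\bigoh(k)}n^{\bigoh(1)}$.

\begin{corollary}
\CPLS{} can be solved in time $2^{\,k/2^{\Omega(\sqrt{\log k})}}\cdot n^{\bigoh(1)}$.
\end{corollary}

\section{A Matching Reduction from 3-SAT}\label{sec:lower}

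\begin{theorem}\label{thm:lower}
Given a 3-CNF formula with $m$ clauses, one can construct in polynomial time an instance $(G,\mathcal V)$ with $m\cdot2^{\bigoh(\sqrt{\log m})}$ vertices and an embedding of $G$ with the following property. The formula is satisfiable if and only if $(G,\mathcal V)$ has a solution, and in that case it has a solution with the given embedding.
\end{theorem}

\paragraph{Proof Ideas.}
The graph consists of a rigid frame and many separate paths, called guests. Each guest has to choose a face of the frame, and some choices exclude each other. A chain of guests then carries an implication. The usual quadratic loss comes from crossing two bundles of $k$ chains by $k^2$ gadgets. We instead let each chain of one bundle \emph{jump} over the other bundle, by giving a guest one face on each side. The other bundle then has to cross only the cluster paths that the jumping guests use. We keep $k$ jumping guests apart while giving them only $2^{\bigoh(\sqrt{\log k})}$ vertices each, and equally few clusters in common.

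\subsection{Blueprints}

\begin{definition}[Blueprint]
A \emph{blueprint} consists of lines, slots and guests.
\begin{itemize}
\item The \emph{lines} are pairwise disjoint simple arcs.
\item A \emph{slot} is a simple arc that starts and ends at interior points of lines and crosses lines transversally in between. Its \emph{word} is the sequence of lines that it meets, including those at its ends. Slots are pairwise disjoint, with one exception. Two slots may share one end, if they reach it from opposite sides of a line that occurs only once in each of their words. Such slots \emph{conflict}.
\item Each slot is owned by one \emph{guest}. All slots of a guest have the same word, and this word contains two different letters.
\end{itemize}
A \emph{selection} picks one slot of each guest so that no two picked slots conflict. The \emph{size} of the blueprint is the number of lines plus the total length of the words of the slots.
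\end{definition}

We turn a blueprint into an instance with one cluster for each line. First we draw closed discs, called \emph{holes}, and place the vertices of these clusters on their boundaries.
\begin{enumerate}
\item Thicken each slot into a hole, and extend it slightly beyond the slot's ends. Each meeting with a line becomes a chord of the hole. The two ends of the chord are vertices of that line.
\item At a conflict, replace a short part of the line by four vertices $l,x,y,r$, so that the line arrives at $l$ and continues from $r$. The holes of the two slots get the chords $lx$ and $ly$, and they touch only at $l$. Add a third hole with $x,y,r$ on its boundary.
\item Make the two ends of each line vertices. Subdivide each remaining segment of a line by two \emph{subdivision vertices}. Enclose each of the three resulting parts in a thin hole, called a \emph{lens}, that has the ends of the part on its boundary.
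\end{enumerate}

Any two holes share at most one point. Take a simplicial triangulation of the sphere, of linear size, that contains all these vertices and in which every hole is a subcomplex. Form its barycentric subdivision and delete everything in the interiors of the holes. We call the resulting graph the \emph{frame}. Each of its new vertices forms a singleton cluster.

The faces of the frame are the holes and some triangles. Each triangle contains at most one vertex of a line. All faces are bounded by cycles. Any two faces meet in nothing, a vertex or an edge, because the holes are full subcomplexes of the barycentric subdivision. Hence the frame is 3-connected, and its embedding is unique up to reflection; see~\cite{MT}.

For each guest, with word $w_1\cdots w_k$, add a separate path $v_1z_1v_2\cdots z_{k-1}v_k$. Here $v_i$ belongs to the cluster of $w_i$, and each $z_i$ forms a singleton cluster. This completes $(G,\mathcal V)$. The clusters are independent, and $|V(G)|$ is linear in the size of the blueprint. We give $G$ the embedding just constructed.

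\begin{lemma}\label{lem:blue}
\begin{enumerate}
\item[(a)] If there is a selection, then there is a solution with the given embedding.
\item[(b)] In any solution, each guest lies in the hole of a slot whose word contains all letters of the guest. The path of each line runs inside the holes, ends at the two ends of the line, and uses an edge in each of its lenses.
\item[(c)] If in a solution each guest lies in one of its own slots, then these slots form a selection.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Draw each guest along its selected slot, with the vertices $v_i$ on the chords, and let the cluster paths follow the lines. At a conflict, use the route $l,x,y,r$ if the slot with the chord $lx$ is selected, and $l,y,x,r$ otherwise.

(b) A guest lies in a face of the frame. Each line of the guest also has frame vertices, so it has one on the boundary of this face. Only the holes of slots have vertices of two different lines. In particular, the triangles contain neither guests nor edges of cluster paths, and the lenses contain no guests. So an end of a line has only one possible neighbour on its path, and a subdivision vertex has only two. The remaining claims follow.

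(c) Suppose that a line occurs once in a slot, and that a guest with a vertex of this line lies in the slot. By (b), the path of the line does not end at a guest vertex. So it traverses the hole between its two vertices on the boundary. If this happened in both slots of a conflict, then $l$ would have degree three on the path, counting the edge in its lens.
\end{proof}

\subsection{Crossing Two Bundles}\label{sec:box}

Let $k\ge1$, and put $d=\lceil\sqrt{\log(k+1)}\rceil$, $h=2^d$ and $q=2h+2$. We use lines $L_{-q},\dots,L_q$ and write $i$ for the letter $L_i$. The reverse of a word $B$ is denoted by $\overline B$.

\paragraph{The Words.}
We define a tree of pairs of words. Its root is the pair $\bigl((-1,1),\,(-1,0,1)\bigr)$. In every pair $(A,B)$, both words start with $-1$ and end with the same letter $\epsilon\in\{-1,1\}$. For $2\le t\le 2h+1$, let
\[ C_t=A\;(2\epsilon,3\epsilon,\dots,t\epsilon,\;t\epsilon,\dots,3\epsilon,2\epsilon)\;\overline B . \]
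The children of $(A,B)$ are the $h$ pairs $(C_{2i},C_{2i+1})$ with $1\le i\le h$. The first words of the pairs at depth $d$ are the \emph{addresses}. There are $h^d\ge k$ of them. One step turns a length bound $b$ into $2b+4h$, so each address has length $\bigoh(2^dh)=2^{\bigoh(\sqrt{\log(k+1)})}$.

A \emph{chamber} is a rectangle with the following arcs. Its bottom is $L_{-q}$ and its top is $L_q$. For $0<|i|<q$, the arcs $L_i$ are disjoint, join the two vertical sides, and appear in the order of their indices. The arc $L_0$ lies between $L_{-1}$ and $L_1$ and has exactly one end on a vertical side, which we call the \emph{inner} side. We order the points of each $L_i$ with $i\ne0$ towards the inner side.

For a word $W$, a \emph{$W$-curve} is a simple arc in the chamber that starts and ends on lines and meets the lines exactly in the sequence $W$. It may cross or merely touch them.

\begin{lemma}\label{lem:order}
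Let $W\ne W'$ be addresses. Among three disjoint curves in a chamber, a $W$-curve cannot start between two $W'$-curves.
\end{lemma}

\begin{proof}
Call a set of words \emph{ordered} if any two disjoint curves with words from the set satisfy the following, by rules that depend only on their words.
\begin{enumerate}
\item[(i)] If the words differ, then the order of the first points is determined, and so is the order of the last points.
\item[(ii)] If the words are equal, then each of these two orders determines the other.
\end{enumerate}

The root pair is ordered. Its curves traverse the region between $L_{-1}$ and $L_1$, so they have the same order at both ends. A $(-1,1)$-curve avoids $L_0$. Hence $L_0$, and with it any disjoint $(-1,0,1)$-curve, lies between this curve and the inner side.

We show that if $\{A,B\}$ is ordered, then so is $\{C_2,\dots,C_{2h+1}\}$. A $C_t$-curve consists of an $A$-curve, a \emph{cap}, and a reversed $B$-curve. The cap has its ends on $L_\epsilon$ and otherwise lies on the side of $L_\epsilon$ that contains $L_{2\epsilon}$.

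Take a $C_t$-curve and a disjoint $C_{t'}$-curve. By (i), the last points of both $A$-curves lie on one fixed side of the last points of both $B$-curves. The caps are disjoint, so they are nested. By (ii) for $A$ and for $B$, the choice of the inner cap determines, and is determined by, the order of the first points of the two curves. The same holds for their last points. This gives (ii) when $t=t'$. If $t<t'$, then the cap of $C_t$ is the inner one. Otherwise $L_{t'\epsilon}$, which meets the other cap and has both ends on the sides of the chamber, would have to meet the cap of $C_t$. This gives (i).

Finally, the first word of a pair is a prefix of all words below it in the tree. So $W$ and $W'$ have prefixes $C_t$ and $C_{t'}$ with $t\ne t'$, formed from their last common ancestor. Property (i) for these prefixes proves the lemma.
\end{proof}

\begin{lemma}\label{lem:draw}
In a chamber with horizontal lines, there are pairwise disjoint arcs, one for each address $W$, that cross the lines transversally and have the words $(-q,\dots,-2)\,W$.
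\end{lemma}

\begin{proof}
By induction on the depth, we draw both words of every pair at that depth. Each arc is extended by a vertical \emph{start ray} down to $L_{-q}$ and a vertical \emph{end ray} to $L_{\epsilon q}$. The extended arcs are pairwise disjoint, and nothing lies between the two end rays of a pair. For the root, take two vertical segments, of which only one meets $L_0$.

For a pair $(A,B)$, replace each of its two arcs by $2h$ close parallel copies. Cut the end rays short and join the two bundles by nested caps. From the innermost to the outermost, the caps turn just beyond $L_{t\epsilon}$ for $t=2,\dots,2h+1$. This gives arcs for the words $C_t$. Their end rays are the copies of the start ray of $B$, in the order of $t$. So the invariant is maintained. At depth $d$, keep the first words and delete their end rays.
\end{proof}

\paragraph{The Box.}
A \emph{box} for bundles of sizes $k,k'\ge1$ is the following part of a blueprint. It has horizontal lines $\lambda,L_{-q},\dots,L_q,\lambda'$, from bottom to top. All of them span the width of the box except $L_0$, which ends inside the left third and inside the right third. Thus each of these two thirds contains a chamber whose inner side faces the middle.

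In the left chamber, draw the arcs of Lemma~\ref{lem:draw} for $k$ addresses, and extend them down to $\lambda$. Draw their mirror images in the right chamber. For each address, a guest called a \emph{jumper} owns the two resulting slots.

In the middle third, place $k'$ \emph{central} guests. Each owns two adjacent vertical slots from $\lambda$ to $\lambda'$. Each also has a \emph{private line}, that is, a short line that crosses its own slots and nothing else. We put the private lines just above $\lambda$. No slot outside the box will meet any $L_i$. The box has size $(k+k')\cdot2^{\bigoh(\sqrt{\log(k+1)})}$.

\begin{lemma}\label{lem:box}
In every solution, each jumper lies in one of its own slots.
\end{lemma}

\begin{proof}
Consider a jumper with address $W$. Its word contains the letter $0$, so by Lemma~\ref{lem:blue}(b) it lies in a slot of its own box.

Suppose that this is a central slot. Each of $L_{-1},L_0,L_1$ occurs once in the slot and contains a vertex of the jumper. So the paths of these three lines traverse the hole, and the path of $L_0$ separates the other two there. But $W$ begins with $(-1,1)$, a contradiction.

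So the jumper lies in a slot of some address $W'$, say in the left third. We first show that the solution contains a chamber there. We may assume that the vertical sides of the left chamber of the blueprint meet the holes only in subdivision vertices. By Lemma~\ref{lem:blue}(b), cluster paths meet these sides only in those vertices. The holes of $L_q$ form a chain, each with exactly two vertices of $L_q$, so its path traverses them in order. The same holds for $L_{-q}$. These two paths and the two vertical sides bound a rectangle $\Delta$.

For $0<|i|<q$, the path of $L_i$ has both ends outside $\Delta$ and crosses $\partial\Delta$ exactly once on each vertical side. So it meets $\Delta$ in a single arc between these sides. The path of $L_0$ crosses $\partial\Delta$ exactly once, on the inner side. Thus $\Delta$ is a chamber.

The path of $L_{-q}$ traverses the hole once, and the jumper's only vertex of $L_{-q}$ lies on this traversal. The next line of the jumper, $L_{-q+1}$, has no vertex in the part of the hole outside $\Delta$. So from this vertex on, the jumper stays in $\Delta$. On $L_{-q}$ it lies between the two long sides of the hole, which are paths of the frame. All three paths proceed through $L_{-q+1},\dots,L_{-1}$, and so they keep their order. From there, the two sides continue as $W'$-curves and the jumper continues as a $W$-curve. Lemma~\ref{lem:order} gives $W=W'$.
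\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that each literal occurs at most twice. To achieve this, give each occurrence its own variable and join the copies of a variable by a cycle of implications~\cite{Tov}. This increases $m$ by a constant factor.

\smallskip\noindent\textbf{Variables and Clauses.}
For each variable, take two new lines and a guest with two parallel slots between them, one for each truth value. For each clause, take two new lines and a guest with one slot between them for each of its literals. Give each of these guests a private line. Place the clause gadgets in one row and the variable gadgets in another.

For each occurrence of a literal, we draw a \emph{wire}. It starts at an end of the corresponding clause slot. It finishes at an end of the variable slot that makes the literal false. A slot has two ends, so different wires can use different ends.

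\smallskip\noindent\textbf{Routing the Wires.}
Between the two rows, the $N=\bigoh(m)$ wires have to be permuted. Any permutation can be sorted by exchanges of two adjacent blocks whose total length is $\bigoh(N\log^2N)$; the following argument is standard, cf.~\cite{PS}. To separate the wires destined for the left half from the others, do so recursively in both halves of the current order, and then exchange the two middle blocks. This costs $\bigoh(N\log N)$. Then sort both halves recursively.

Replace each exchange by a box. The wires of one block correspond to the jumpers: they arrive at $\lambda$ in the left third and leave from $\lambda$ in the right third, in mirrored order. The wires of the other block correspond to the central guests: they arrive at $\lambda$ in the middle third and leave from $\lambda'$. Around the box, this is the same cyclic pattern as around a crossing of two bundles. Hence the wires do not cross outside the boxes.

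Replace each part of a wire between two consecutive gadgets or boxes by a guest with two parallel slots along that part, and give it a private line. Each wire is now a sequence of guests with two slots each. Name these slots \emph{rear} and \emph{front}. For a jumper, the rear slot is the one at which the wire arrives. Let slots share ends so as to create exactly the following conflicts:
\begin{itemize}
\item the clause slot with the rear slot of the first guest;
\item the front slot of each guest with the rear slot of the next one;
\item the front slot of the last guest with the variable slot.
\end{itemize}
All these conflicts lie on lines of variable or clause gadgets or on lines $\lambda,\lambda'$. Each such line occurs at most once in any word, so we have a blueprint. Its size is $N\log^2N\cdot2^{\bigoh(\sqrt{\log N})}=m\cdot2^{\bigoh(\sqrt{\log m})}$.

\smallskip\noindent\textbf{Correctness.}
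Given a satisfying assignment, select the corresponding variable slots and the slot of one true literal in each clause. Select the front slots along the wires of these literals, and the rear slots along all other wires. This is a selection, so Lemma~\ref{lem:blue}(a) gives a solution with the given embedding.

Conversely, take any solution. Each jumper lies in one of its own slots by Lemma~\ref{lem:box}. Every other guest does so by Lemma~\ref{lem:blue}(b), because it has a private line. By Lemma~\ref{lem:blue}(c), we obtain a selection. The slot selected by a clause forces all guests on its wire into their front slots. This forces the variable to take the value that makes the literal true. So the selected values satisfy the formula.
\end{proof}

\begin{corollary}\label{cor:tight}
There is a constant $K$ with the following property. If \CPLS{} or \CPLSF{} can be solved in time $\bigoh\bigl(2^{\,n/2^{C\sqrt{\log n}}}\bigr)$ for some $C>K$, then 3-SAT with $m$ clauses can be solved in time $\bigoh\bigl(2^{\,m/2^{(C-K)\sqrt{\log m}}}\bigr)$. Moreover, under the Satisfiability Hypothesis, neither problem can be solved in time $2^{\bigoh(n^{1-\varepsilon})}$ for any $\varepsilon>0$.
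\end{corollary}

\begin{proof}
The instances of Theorem~\ref{thm:lower} satisfy $m\le n\le m\cdot2^{K\sqrt{\log m}}$ for a constant $K$ and all large $m$. Substituting these bounds gives both claims.
\end{proof}

Theorem~\ref{thm:lower} also holds for forests. Following~\cite{DGG}, replace each frame edge outside a spanning tree by two pendant edges whose leaves form a new cluster. A forest has only one face, so the lower bound remains valid if an embedding is also taken to prescribe the nesting of the components.

\section{Conclusions}

We have shown that \CPLS{} and \CPLSF{} can be solved in time $2^{n/2^{\Omega(\sqrt{\log n})}}$. Only the constant in the $\Omega$ can be improved without giving 3-SAT a saving of the same form, which would be far beyond the known algorithms.

We have not determined the best constant. Two variants also remain open. First, our algorithm moves components of $G$ from one face to another, so it does not apply when their nesting is prescribed in addition to the embedding. Second, our reduction produces disconnected graphs. For connected graphs with a variable embedding, Theorem~\ref{thm:algo} applies, but we do not know whether time $2^{\bigoh(n^{1-\varepsilon})}$ is possible.

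\end{document}
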